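# Exact compressibility threshold of the thermal MI–BG transition in a speckle-disordered lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice Bose gas in optical speckle has been observed to keep a small, constant compressibility up to a threshold disorder strength. This threshold has so far been defined by a fit and modeled numerically in the atomic limit. Here we prove that a sharp threshold emerges at low temperature in the Bose–Hubbard model with exponentially distributed site energies and small nonzero tunneling, in any dimension and in the thermodynamic limit. It lies at $\Delta_{th}=(\epsilon_c/E_a)k_BT$, where $E_a$ is the clean activation energy and $\epsilon_c$ is the single-site barrier height that expels one atom. Below the threshold the compressibility is asymptotically independent of disorder, and above it grows as $e^{-\epsilon_c/\Delta}$. We obtain both prefactors, the crossover function, and the corresponding law for double occupancy.

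## I. Introduction

Compressibility separates the two insulators of the disordered Bose–Hubbard model (DBHM). At zero temperature it vanishes in the Mott insulator (MI) and is finite in the Bose glass (BG) [1]. The boundary between them is governed by rare regions, which makes it hard to reach numerically [2,3]. At positive temperature both states are compressible, and it is not obvious that any threshold survives.

Russ *et al.* [4] addressed this question by measuring the core compressibility [5] of $^{87}$Rb atoms in a speckle-disordered lattice. They found a plateau at weak disorder followed by a rise, and extracted a threshold $\Delta_{th}$ from a piecewise linear fit. Their data could not distinguish a kink from a smooth curve. Their prediction for $\Delta_{th}$ applied the same fit to atomic-limit numerics, and they suggested tunneling as the cause of the discrepancy in their shallowest lattice.

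Earlier theory does not settle these points. Mean-field studies find a smooth compressibility at positive temperature [6] and show that unbounded speckle removes the zero-temperature MI [7]. Monte Carlo data for box disorder show a rapid crossover and the importance of the finite size of rare regions [3]. For the clean MI there are strong-coupling series [8] and rigorous expansions [9]. The mechanism we find has one-body precedents: the competition between band states and exponential tails in semiconductors [10], and the dominance of single sites in exponentially distributed potentials [11]. We know of no earlier derivation of the threshold for interacting bosons with tunneling.

In this work, we determine the low-temperature compressibility of the DBHM with vanishing relative error. Tunneling is small but is kept to all orders, and occupation numbers are not truncated. At the chemical potential used in Ref. [4], the threshold in three dimensions is

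$$\Delta_{th}=\left[1+24\,t/U+O(t^2/U^2)\right]k_BT,$$

and the onset is rounded over a width of order $(k_BT)^2/U$. The results are stated in Sec. III and proved there and in Sec. IV. Two supporting lemmas are proved in the Supplemental Material below.

## II. Isolating Particles and Holes

We consider a periodic $d$-dimensional cubic lattice of $V=L^d$ sites, with

$$H=-t\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\sum_x\Big[\frac U2n_x(n_x-1)+(\epsilon_x-\Delta-\mu)n_x\Big].\tag{1}$$

As in Ref. [7], the $\epsilon_x\ge0$ are independent exponential variables with mean $\Delta$. The chemical potential is $\mu+\Delta$, with $0<\mu<U$ fixed; Ref. [4] uses $\mu=U/2$. We set $U=k_B=1$, $\beta=1/T$ and $v_x=\epsilon_x-\Delta$.

Let $N$ be the atom number, $\hat D$ the number of doubly occupied sites, and $\mathbb E$ the disorder average. The derivatives of the density and the double occupancy with respect to $\mu$ are

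$$\kappa_L=\frac\beta V\,\mathbb E\,\mathrm{Var}\,N,\qquad \kappa_{D,L}=\frac\beta V\,\mathbb E\,\mathrm{Cov}(\hat D,N).\tag{2}$$

Up to normalization, the second is the bulk form of the core compressibility. Throughout, we take

$$T\to0,\qquad 0\le\Delta\le|\ln T|^{-3}.\tag{3}$$

This range includes every fixed ratio $\Delta/T$, as well as temperatures smaller than any power of $\Delta$. We assume $0\le t\le t_0$, where $t_0>0$ is sufficiently small. Both $t_0$ and the positive constants $c,C$ depend only on $d$ and $\mu$.

The first lemma reduces the problem to a lattice of polynomial size.

**Lemma 1.** *In the range (3), the limits $\kappa=\lim_L\kappa_L$ and $\kappa_D=\lim_L\kappa_{D,L}$ exist. For $L\ge\beta^3$, both finite-size errors are at most $e^{-c\beta^2}$.*

To describe the spectrum, add a source $\zeta\hat D$ to $H$, with $\zeta=0$ unless we differentiate in it. Label Fock states by $m_x=n_x-1$, and put $W(m)=\sum_xm_x^2$. Relative to unit filling, the atomic energy is

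$$E(m)=\tfrac12W(m)+\sum_x(\tfrac12-\mu+v_x)m_x+\zeta\,\#\{x:m_x=1\}.\tag{4}$$

Let $\nu=\min(\mu,1-\mu)$ and $\eta=\nu/50$, and take $|\zeta|<\eta$. Let $\mathcal D$ be the convex set of potentials $u+v'$ with $u\ge0$, $\|u\|_1\le\mu+\eta$, and complex $v'$ obeying $\|v'\|_\infty<4\eta$. We write $\mathsf A$ for the adjacency matrix and $\mathbf e_x$ for the unit potential at site $x$.

**Lemma 2.** *For real $v\in\mathcal D$, the sector $N=V$ has a nondegenerate ground state, the vacuum, of energy $E_0$. The $V$ lowest levels of $H-E_0$ in the sectors $N=V\mp1$ are the eigenvalues of*

$$h_-(v)=\mu-v-t\mathsf A+R_-(v),\qquad h_+(v)=1-\mu+\zeta+v-2t\mathsf A+R_+(v).\tag{5}$$

*For $h_+$ we also require $\|v\|_\infty<4\eta$. The matrices $R_\pm$ are analytic in $(t,v,\zeta)$ on these domains, real for real parameters, and covariant under lattice symmetries. They obey $|(R_\pm)_{xy}|\le Ct^22^{-|x-y|}$. Their order-$t^k$ terms are sums over connected sets of at most $k$ bonds containing $x$ and $y$.*

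*In every sector,*

$$\mathrm{Tr}\,e^{-\beta(H-E_0)}\le\sum_me^{-\beta g(m)},\qquad g(m)=E(m)-Ct\,W(m).\tag{6}$$

*This remains true if the vacuum or a band (5) is omitted on the left, and the corresponding states with $W=0$ or $W=1$ are omitted on the right.*

The matrices $h_\pm(v)$ need not be Hermitian. At $v=0$, however, they are real even convolutions, and hence Hermitian. Their dispersions $E_\pm(k)$ have minima

$$E_+=1-\mu-4dt+O(t^2),\qquad E_-=\mu-2dt+O(t^2),\tag{7}$$

with $ct|k|^2\le E_\pm(k)-E_\pm\le Ct|k|^2$. The activation energy is $E_a=\min(E_+,E_-)\le\nu$.

A high barrier binds a hole. If $\|v-\mu\mathbf e_0\|_\infty<4\eta$, one diagonal entry of $h_-$ is well separated from the rest. There is then a simple analytic eigenvalue $\lambda(v)=\mu-v_0+O(t^2)$, and all other eigenvalues have real part above $\mu-5\eta$. On the smaller set of radius $3\eta$, Cauchy's estimate shows that the first and second derivatives of the $O(t^2)$ term are also $O(t^2)$, as forms on $\ell^\infty$.

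Second-order perturbation theory on the $2d$ bonds at the origin, in the sectors $N=V-1$ and $N=V$, gives

$$\lambda(v_0\mathbf e_0)=\mu-v_0+2dt^2\Big[\frac2{1+\zeta-v_0}+\frac2{1+\zeta+v_0}-\frac1{v_0}\Big]+O(t^3).\tag{8}$$

We define the critical barrier by $\lambda(\epsilon_c\mathbf e_0)=0$. Then

$$\epsilon_c=\mu+2dt^2\Big[\frac4{1-\mu^2}-\frac1\mu\Big]+O(t^3),\qquad \theta\equiv\frac{\epsilon_c}{E_a}\ge1+\frac{2dt}\mu-Ct^2.\tag{9}$$

The density profile of the hole bound by this barrier is $q_x=-\partial\lambda/\partial v_x$. It satisfies $\sum_xq_x=1$ and $|q_0-1|+\sum_{x\ne0}|q_x|\le Ct^2$.

The connectedness in Lemma 2 passes to $\lambda$ through the resolvent expansion. Hence $|q_x|\le C2^{-|x|}$, and all these quantities converge exponentially fast as $L\to\infty$. We use the same symbols for their limits, since the differences do not matter for $L\ge\beta^3$.

## III. Locating the Threshold

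Mobile particles and holes, and holes bound to rare barriers, give two contributions:

$$\kappa_{MI}=\beta\int\frac{d^dk}{(2\pi)^d}\big[e^{-\beta E_+(k)}+e^{-\beta E_-(k)}\big],\tag{10}$$

$$\kappa_{BG}=\frac B\Delta\,\frac{\pi\vartheta}{\sin\pi\vartheta}\,e^{-\epsilon_c/\Delta},\qquad \vartheta=\frac T{q_0\Delta},\qquad B=\frac{e^{-1/q_0}}{q_0}\prod_{x\ne0}\frac1{1-q_x/q_0}.\tag{11}$$

We use Eq. (11) for $\Delta\ge\theta_1T$, where $\theta_1=(1+\theta)/2$, and set $\kappa_{BG}=0$ otherwise. For $t>0$ this keeps $\vartheta$ below 1. At the cutoff, $\kappa_{BG}$ is exponentially smaller than $\kappa_{MI}\asymp T^{d/2-1}e^{-E_a/T}$.

**Theorem.** *The following hold uniformly in the range (3).*

*(a) Uniformly for $0\le t\le t_0$,*

$$\ln\kappa=-I+O(\ln^2T),\qquad I=\min\{E_a/T,\ \epsilon_c/\Delta\}.\tag{12}$$

*(b) For fixed $0<t\le t_0$,*

$$\kappa=[1+o(1)]\,(\kappa_{MI}+\kappa_{BG}).\tag{13}$$

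*(c) If in addition $\mu\ge1/2$,*

$$\kappa_D=[1+o(1)]\,(D_{MI}\kappa_{MI}+D_{BG}\kappa_{BG}),\tag{14}$$

*where $D_{MI}=\partial_\zeta E_+=1+O(t^2)$ and*

$$D_{BG}=-\partial_\zeta\lambda(\epsilon_c\mathbf e_0)=4dt^2\big[(1-\mu)^{-2}+(1+\mu)^{-2}\big]+O(t^3)>0.$$

Since $I\ge c|\ln T|^3$, the error in Eq. (12) is subleading, and the exponent has a kink at $\Delta_{th}=\theta T$. For $\mu=1/2$, Eqs. (7) and (9) give $\theta=1+8dt+O(t^2)$.

Equation (13) shows that the plateau is flat. At fixed $\Delta/T$, the ratio $\kappa(T,\Delta)/\kappa(T,0)$ tends to 1 below $\theta$ and diverges exponentially above it. The two terms are equal at a point $\Delta_*$, around which

$$\frac{\kappa(T,\Delta_*+x\Delta_*^2/\epsilon_c)}{\kappa(T,0)}\to1+e^x,\qquad \frac{\epsilon_c}{\Delta_*}=\frac{E_a}T+\frac d2\ln\frac1T+O(1).\tag{15}$$

The rest of this section proves part (a).

*Counting rare barriers.* By Lemma 1 we may take $L=\lceil\beta^3\rceil$. Define

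$$a=5d\,\Delta\ln\beta,\qquad u_x=\max(\epsilon_x-a,0),\qquad s=\sum_xu_x .$$

Then $\|v-u\|_\infty\le a\to0$, and $s=0$ with probability tending to 1. When $\Delta=0$ we read $s/\Delta$ as 0. Direct integration gives

$$\mathbb E\,e^{(1-T)s/\Delta}=\big[1+\beta^{-5d}(\beta-1)\big]^V\le2.\tag{16}$$

It follows that $\mathbb E[e^{ps};\,s\le1]\le C$ whenever $0\le p\le\min(1/\Delta,C\beta)$.

Let $f\ge0$ be a random energy, and use $\beta\ge I/E_a$, $p=I/\epsilon_c$ and $Ia\le C\ln\beta$. On any event contained in $\{s\le1\}$,

$$\frac f{E_a}+\frac s{\epsilon_c}\ge y-Ca\quad\Longrightarrow\quad\mathbb E[e^{-\beta f};\,\text{event}]\le\beta^Ce^{-yI}.\tag{17}$$

We call a contribution *negligible* if it is $o(\beta^{-k}e^{-I})$ for every $k$. This holds in Eq. (17) for any fixed $y>1$. It is enough to check that $f/\nu+s/\mu\ge1+c$.

*Discarding multiple excitations.* Suppose $s\le\mu+\eta$. Put $\gamma=Ct+a$, which we may assume is below $\eta\nu/4$. By Eq. (4), a state containing a hole has $g\ge\mu-s+\nu(W-1)-\gamma W$. A state without one has $g\ge(\nu-\gamma)W$. At most $(2V+1)^W$ states have a given $W$, so

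$$\sum_{W(m)\ge2}W^2e^{-\beta g}\le\beta^Ce^{-\beta f},\qquad f=\min(\mu+\nu-s,\,2\nu)-2\gamma .$$

Here $f/\nu+s/\mu\ge3/2$. The vacuum has weight 1 and $|N-V|\le W$, so by Eq. (6) these states change $\mathrm{Var}\,N$ negligibly. When $s\ge\eta$, the single-particle states are also negligible, with $f=\nu-\gamma$.

*Classifying the disorder.* Let $\mathcal B_x$ be the event $\|v-\mu\mathbf e_x\|_\infty\le3\eta$, which describes one nearly critical barrier. Let $\mathcal A$ be the event that $s\le\mu-\eta$ and no $\mathcal B_x$ occurs. These events are disjoint, and we claim that all other realizations are negligible.

We always have $\mathrm{Var}\,N\le CV^2$. Indeed, the empty lattice has zero energy, while the $N$-atom sector has dimension at most $2^{N+V}$ and energy at least $N^2/2V-CN$. Equation (16) therefore disposes of $s>\mu+\eta$.

In the remaining case $|s-\mu|\le\eta$ and $\max_xu_x\le s-\eta$, since otherwise some $\mathcal B_x$ occurs. Every single-hole state then has $g\ge\mu-s+\eta-\gamma$. Take $f$ to be the positive part of this bound, using $\mathrm{Var}\,N\le CV^2$ when it is negative. Then $f/\nu+s/\mu\ge1+\eta/2$, which proves the claim.

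*No critical barrier.* On $\mathcal A$, Cauchy's estimate gives $\|R_-(v)-R_-(0)\|\le Ct^2(s+a)$. By the Bauer–Fike theorem, each eigenvalue of $h_-(v)$ lies within $Ct^2s+Ca$ of the spectrum of the Hermitian matrix $h_-(0)-u$.

The lowest eigenvalue of that matrix is concave in $u$. With $\sigma=\mu-\eta$, the potential $u$ is a convex combination of $0$ and the barriers $\sigma\mathbf e_x$, with total weight $s/\sigma$ on the barriers. Each barrier gives lowest eigenvalue $\mu-\sigma+O(t^2)$. Hence

$$\min\operatorname{spec}h_-(v)\ge E_--s\,(1-2dt/\sigma+Ct^2)-Ca .$$

Because $\sigma<\mu$, the coefficient of $s$ is smaller than $E_-/\epsilon_c=1-2dt/\mu+O(t^2)$ by an amount of order $t$. For $s\le\eta$, Bauer–Fike and $u\ge0$ similarly give $\min\operatorname{spec}h_+\ge E_+-Ct^2s-Ca$. Thus, with $c_1=ct$,

$$\min\operatorname{spec}h_\pm(v)\ge E_a-(1-c_1)s/\theta-Ca\ge c>0 .\tag{18}$$

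Put $z_\pm=\mathrm{Tr}\,e^{-\beta h_\pm(v)}$, with $z_+=0$ if $s>\eta$. Both are exponentially small. Up to negligible terms,

$$\mathrm{Var}\,N=[1+o(1)](z_++z_-)\quad\text{on }\mathcal A.\tag{19}$$

*One critical barrier.* On $\mathcal B_0$, repeat the counting above with $s$ replaced by $\mu$ and $\gamma$ by $4\eta$. All states other than the vacuum and the bound hole contribute $O(e^{-\beta\nu/2})$. This is negligible because $\mathbb P(\mathcal B_0)\le e^{-(\mu-3\eta)/\Delta}$. A two-level system remains:

$$\mathrm{Var}\,N=\phi(\beta\lambda),\qquad \phi(y)=\frac1{4\cosh^2(y/2)}\le e^{-|y|}.\tag{20}$$

If $s\le\epsilon_c$, then $\|v-\epsilon_c\mathbf e_0\|_\infty\le\epsilon_c-u_0+a$. The derivative bound on $\lambda$ and Eq. (9) give

$$\lambda\ge(1-Ct^2)(\epsilon_c-u_0)-Ca\ge(\epsilon_c-s)/\theta_1-Ca .\tag{21}$$

*Matching the bounds.* Equations (18) and (21) allow us to use Eq. (17) with $y=1$; for $s>\epsilon_c$ we take $f=0$. Therefore $\kappa\le\beta^Ce^{-I}$.

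For the lower bound, first let $\Delta\ge\theta T$. With probability at least $1/2$, $|v_x|\le a$ for all $x\ne0$. Then $\lambda$ vanishes at some $v_0=\epsilon_c+O(a)$, and $\phi\ge c$ within distance $T$ of that point. This gives $\kappa\ge\beta^{-C}e^{-\epsilon_c/\Delta}$.

Now let $\Delta\le\theta T$ and $s=0$, and let $h$ be the band whose minimum is $E_a$. We have $\|h(v)-h(0)\|\le y\equiv CT\ln\beta$. The Dyson series and Hölder's inequality give

$$|\mathrm{Tr}\,e^{-\tau h(v)}-\mathrm{Tr}\,e^{-\tau h(0)}|\le(e^{\tau y}-1)\,\mathrm{Tr}\,e^{-\tau h(0)}.$$

At $\tau=1/(3y)$ this implies $\mathrm{Tr}\,e^{-\tau h(v)}\ge\frac12e^{-\tau E_a}$. Since $h(v)$ has real spectrum, it has an eigenvalue at most $E_a+3y\ln2V$. Equation (19) gives $\kappa\ge e^{-\beta E_a-C\ln^2\beta}$, completing the proof of part (a).

## IV. Resolving the Crossover

We now fix $t>0$. Constants may depend on $t$, except where they multiply an explicit power of $t$.

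*The plateau.* Let $\beta'=\min\{\beta,(1+c_1/2)\theta/\Delta\}$. By Eq. (18),

$$z_\pm\le\beta^Ce^{-\beta'E_a}\,e^{(1-c_1/2)s/\Delta}\quad\text{on }\mathcal A.\tag{22}$$

If $\beta'<\beta$, then $\beta'E_a=(1+c_1/2)I$. In that case both $\kappa_{MI}$ and, by Eq. (16), the contribution of $\mathcal A$ are negligible. We may therefore assume $\beta'=\beta$, so that $\Delta\le CT$.

A slow quasiparticle averages the potential over many sites. To use this, set $\delta=1/24$ and $\ell=\lceil T^{-4\delta}\rceil$. Let $\bar v$ be the running average of $v$ over $\ell$ consecutive sites along one axis. Define $\mathcal G\subset\mathcal A$ by

$$s\le\eta,\qquad\|v\|_\infty\le T^{1-\delta},\qquad\|\bar v\|_\infty\le T^{1+\delta}.$$

Equation (16), Bernstein's inequality and a union bound give $\mathbb P(\mathcal G^c)\le e^{-cT^{-\delta}}$. By Eqs. (16) and (22) and Hölder's inequality, $\mathcal A\setminus\mathcal G$ contributes at most $\beta^Ce^{-\beta E_a}\mathbb P(\mathcal G^c)^{c_1/4}$, which is negligible.

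On $\mathcal G$, write $h_\pm(v)-h_\pm(0)=Y(v)+O(\|v\|_\infty^2)$, where $Y$ is linear and $\|Y(v)\|\le C\|v\|_\infty$. Let $G_\tau=e^{-\tau(h_\pm(0)-E_\pm)}$, and let $\mathsf S$ be the unit shift along the chosen axis.

By covariance, the average of $\mathsf S^jY(v)\mathsf S^{-j}$ over $0\le j<\ell$ is $Y(\bar v)$. The quadratic dispersion gives $\|(\mathsf S^{\pm j}-1)G_\tau\|\le C\ell\tau^{-1/2}$. Consequently

$$\|G_\tau Y(v)G_{\tau'}\|\le CT^{1+\delta}+CT^{1-5\delta}\big(\tau^{-1/2}+\tau'^{-1/2}\big).$$

Divide $\beta$ into $n=\lceil\beta^{1/2}\rceil$ steps of length $\tau$, and write $e^{-\tau(h_\pm(v)-E_\pm)}=G_\tau+Z$. We bound the first Dyson term by the last inequality and the remaining terms by their norms:

$$\|Z\|\le C\tau\big[T^{1+\delta}+T^{1-5\delta}\tau^{-1/2}+\tau T^{2-2\delta}\big]\le C\tau T^{1+\delta}.$$

Thus $n\|Z\|\le CT^\delta$. By Hölder's inequality, the trace norm of $(G_\tau+Z)^n-G_\beta$ is at most

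$$\sum_{k\ge1}\binom nk\|Z\|^k\,\mathrm{Tr}\,G_{(n-k)\tau}.$$

The trace in this sum is at most $C\,\mathrm{Tr}\,G_\beta$ for $k\le n/2$, and at most $V\le C\beta^{d/2}\mathrm{Tr}\,G_\beta$ otherwise. Hence

$$\|e^{-\beta h_\pm(v)}-e^{-\beta h_\pm(0)}\|_{\rm tr}\le CT^\delta\,\mathrm{Tr}\,e^{-\beta h_\pm(0)}.\tag{23}$$

Since $\beta/L\to0$, momentum sums may be replaced by integrals. By Eq. (19), the event $\mathcal A$ contributes $[1+o(1)]\kappa_{MI}$.

*The rise.* The $V$ events $\mathcal B_x$ together contribute $\beta\,\mathbb E[\phi(\beta\lambda);\mathcal B_0]$. For $\Delta<\theta_1T$, Eqs. (16) and (21) bound the part with $s\le\mu+\eta$ by $\beta^Ce^{-\beta\epsilon_c/\theta_1}$. This is negligible because $\theta_1<\theta$.

Let $\Delta\ge\theta_1T$. Fix the potentials away from the origin, with $r=\max_{x\ne0}|v_x|\le3\eta$. As a function of $v_0$, $\lambda$ has slope $-1+O(t^2)$ and a unique zero

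$$v_*=\epsilon_c-\sum_{x\ne0}\frac{q_x}{q_0}v_x+O(r^2).\tag{24}$$

Both $|v_*-\epsilon_c|$ and the modulus of the sum are at most $Ct^2r\le r/4$. Substituting $v_0=v_*+Ty$ gives

$$\beta\,\mathbb E[\phi;\mathcal B_0]=\frac1\Delta\,\mathbb E\big[e^{-1-v_*/\Delta}J;\ r\le3\eta\big],\qquad J=\int e^{-yT/\Delta}\phi(\beta\lambda)\,dy,$$

where the integration range expands to the whole line as $T\to0$.

The integrand is at most $\exp[-(1-Ct^2-1/\theta_1)|y|]$, which is integrable by Eq. (9). For $r\le a$ we have $\beta\lambda\to-q_0y$. Dominated convergence and the identity $\int e^{-\vartheta y}\phi(y)\,dy=\pi\vartheta/\sin\pi\vartheta$ then yield

$$J=\frac1{q_0}\frac{\pi\vartheta}{\sin\pi\vartheta}+o(1).$$

For $r\le a$, the error in Eq. (24) changes $v_*/\Delta$ by $O(\Delta\ln^2\beta)=o(1)$. The region $r>a$ can be dropped from both the exact and the linearized average, because

$$\mathbb E[e^{r/4\Delta};\,r>a]\le\tfrac43V\beta^{-15d/4}\to0.$$

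The linearized average factorizes, with $\mathbb E\,e^{pv_x/\Delta}=e^{-p}/(1-p)$ at $p=q_x/q_0$. Using $\sum_xq_x=1$ gives Eq. (11). Finally, $\kappa_{MI}+\kappa_{BG}\ge\beta^{-C}e^{-I}$, so negligible terms do not affect the sum. This proves part (b).

*Double occupancy.* Since $0\le\hat D\le V$ and $N$ is an integer, comparing two independent samples gives $|\mathrm{Cov}(\hat D,N)|\le V\,\mathrm{Var}\,N$. The discarded realizations therefore remain negligible. So do the discarded states, at the cost of another factor $V$.

By the Hellmann–Feynman theorem, the $\zeta$ derivative of an excitation energy is the excess double occupancy of that state. On $\mathcal G$ the covariance is therefore

$$\sum_\pm\pm\mathrm{Tr}\big[(\partial_\zeta h_\pm)e^{-\beta h_\pm}\big]+o(z_++z_-).$$

For $\mu\ge1/2$, Eq. (7) gives $E_+<E_-$, so the particle band dominates. Equation (23) and the continuity of $\partial_\zeta h_+$ give the contribution $D_{MI}\kappa_{MI}$.

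On $\mathcal B_0$ the covariance is $-(\partial_\zeta\lambda)\,\phi(\beta\lambda)$. The extra factor is bounded and tends to $D_{BG}$ in the integral $J$. Its expansion follows from Eq. (8). This proves part (c). ∎

Tunneling is essential to part (c). At $t=0$ the probability of double occupancy is $e^{-\beta(1-\mu+v_x)}$ divided by the single-site partition function. For fixed $\rho=\Delta/T$, dominated convergence gives

$$\frac{\kappa_D(T,\rho T)}{\kappa_D(T,0)}\to\frac{e^\rho}{1+\rho}\qquad(t=0).$$

This curve is smooth and strictly increasing. Any fixed $0<t\le t_0$ replaces it by a flat plateau and a sharp onset. Mobile particles average out the potential, while expelling an atom from a barrier removes the virtual double occupancies around it.

## V. Conclusion

We have proved that the DBHM with exponential site disorder has an asymptotically sharp threshold between disorder-independent and disorder-dominated compressibility. Its position is fixed by the clean activation energy and a single-barrier problem, without a fit. Double occupancy detects the same threshold at the chemical potential used in Ref. [4], through a term absent from the atomic limit.

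These results concern a homogeneous system with independent site energies and uniform $t$ and $U$. We have not computed $t_0$, and $T=0$ itself is not covered. Equation (12) includes the ordering $t\ll k_BT\ll U$ of Ref. [4], whereas the flat plateau and Eq. (15) require $k_BT\ll t$. We therefore do not claim a quantitative fit to the existing trapped data. For colder gases, the theory predicts a threshold linear in temperature and a width quadratic in temperature.

## Supplemental Material

### S1. Proof of Lemma 2

We adapt the Kirkwood–Thomas method [12], in the operator form used in Ref. [13], to unbounded occupations and a high barrier. Here $t$ may be complex.

*Energy denominators.* Since $m_x\ge-1$, we have $\sum_xu_xm_x\ge-\mu-\eta$. A neutral state $m\ne0$ has $W\ge2$, so

$$\mathrm{Re}\,E(m)\ge W/2-\mu-\eta-5\eta W\ge cW.\tag{S1}$$

In the sector $N=V-1$, every state is either a single hole $p$ or has $W\ge3$. For $m$ of the second kind,

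$$\mathrm{Re}[E(m)-E(p)]\ge(W-1)/2-\mu-\eta-5\eta(W+1)\ge cW.\tag{S2}$$

The same bound holds in the sector $N=V+1$ when $u=0$, with $p$ a single particle.

*Vacuum.* Let $\Omega=|m=0\rangle$ and $c_m=\prod_{x:m_x\ne0}|m_x\rangle\langle0|_x$. These operators commute, and their product vanishes when their supports overlap. The atomic Hamiltonian obeys $[H_{at},c_m]=E(m)c_m$.

Let $K_b$ be the tunneling term on the bond $b=\{x,y\}$, and put $|m|_b=|m_x|+|m_y|$. Define

$$\Gamma_b(m^1,\dots,m^k)=[\cdots[K_b,c_{m^1}],\dots,c_{m^k}]\,\Omega .$$

This vector vanishes unless every $m^j$ meets $b$. It also vanishes for $k>4$, since at most two such factors can stand on each side of $K_b$. Its Fock components are supported in the union of $b$ and the supports of the $m^j$.

In the $\ell^1$ norm of the Fock basis, $\|K_b|m\rangle\|_1\le|t|(3+|m|_b)$. Hence

$$\|\Gamma_b(m^1,\dots,m^k)\|_1\le C|t|\prod_j|m^j|_b.\tag{S3}$$

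Let $S=\sum_m\alpha_mc_m$, summed over neutral $m\ne0$. The vector $e^S\Omega$ is an eigenvector of $H$ if

$$\alpha_m=-\frac1{E(m)}\sum_b\sum_{k=0}^4\frac1{k!}\sum_{m^1,\dots,m^k}\alpha_{m^1}\cdots\alpha_{m^k}\langle m|\Gamma_b(m^1,\dots,m^k)\rangle.\tag{S4}$$

Use the norm $\|\alpha\|=\max_x\sum_{m:m_x\ne0}W(m)|\alpha_m|$. Then

$$\sum_m|m|_b|\alpha_m|\le2\|\alpha\|,\qquad\sum_b|m|_b\le2dW(m).$$

A term of Eq. (S4) with $m_x\ne0$ has $x\in b$, or $m^j_x\ne0$ for some $j$. In the first case there are $2d$ bonds. In the second, we sum over the other $m^i$, then over $b$, and then over $m^j$. By Eqs. (S1) and (S3), each multilinear term has norm at most $C|t|$.

Equation (S4) is thus a contraction of the unit ball for $|t|\le t_1$, with $t_1$ independent of $L$. Its solution is analytic and obeys $\|\alpha\|\le C|t|$.

Call the eigenvalue $E_0$, and set $M=e^{-S}He^S-E_0$. Commuting $M$ through $c_m$ gives $M=\mathcal E+F$, where $\mathcal E|m\rangle=E(m)|m\rangle$ and

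$$F|m\rangle=\sum_b[e^{-S}K_be^S,c_m]\,\Omega,\qquad\|F|m\rangle\|_1\le C|t|W(m).\tag{S5}$$

The bound follows from Eq. (S3). Every sector is finite-dimensional. For real parameters, Gershgorin's theorem and Eq. (S1) show that $E_0$ is the nondegenerate ground-state energy for $N=V$.

*Bands.* In a sector $N=V\pm1$, let $P$ project on the states with $W=1$, and let $Q=1-P$. We seek $X=QXP$ satisfying

$$\mathcal EX-X\mathcal E=(X-Q)F(P+X).\tag{S6}$$

Use the norm $\|X\|=\max_p\sum_mW(m)|X_{mp}|$. By Eq. (S5), each column on the right has $\ell^1$ norm at most $C|t|(1+\|X\|)^2$. Division by the denominators (S2) cancels the weight $W$. We again have a contraction, with an analytic solution obeying $\|X\|\le C|t|$.

The similar matrix $(1-X)M(1+X)$ is block triangular. Its diagonal blocks are

$$h=P\mathcal EP+PF(P+X),\qquad M'=Q\mathcal EQ+(Q-X)FQ.$$

The perturbation in $M'$ obeys the column bound (S5). By Eq. (S2), the spectrum of $M'$ therefore lies above that of $h$. The first-order part of $h$ is $-t\mathsf A$ for a hole and $-2t\mathsf A$ for a particle, which gives Eq. (5). Reality and covariance follow from the uniqueness of the fixed points.

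Now give each bond its own tunneling amplitude. By induction in Eqs. (S4)–(S6), each monomial in $\alpha_m$, $X_{mp}$ or $R_{xy}$ uses a connected set of bonds. This set covers the sites excited in its indices, and the coefficient depends only on the potentials on the set. Indeed, each step of the recursions joins bond sets that share a site.

Thus $R_{xy}$ starts at order at least $\max(2,|x-y|)$. Cauchy's estimate in $t$ gives the stated decay for $|t|\le t_1/2$.

*Trace bound.* For real parameters, each block $\mathsf M$ considered above obeys

$$\mathsf M_{mm}-\sum_{m'\ne m}|\mathsf M_{m'm}|\ge g(m).$$

This applies to a whole sector, to $M'$, and to the neutral sector with $\Omega$ removed.

Replace the off-diagonal entries by minus their absolute values, and lower the diagonal until equality holds. The Dyson series shows that this can only increase $\mathrm{Tr}\,e^{-\beta\mathsf M}$. The new matrix is $g-\mathcal L$, where $\mathcal L$ generates a Markov chain.

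As in Ref. [14], write the trace as a sum over closed paths and apply Jensen's inequality to the time average of $g$. This gives

$$\mathrm{Tr}\,e^{-\beta\mathsf M}\le\sum_me^{-\beta g(m)}(e^{\beta\mathcal L})_{mm}\le\sum_me^{-\beta g(m)}.\qquad∎$$

### S2. Proof of Lemma 1

We combine a space-time Peierls estimate, in the spirit of Ref. [9], with the two-copy exchange argument of Ref. [15].

The Dyson expansion in $t$ represents the Gibbs state by periodic trajectories $m(\tau)$ with positive weight $w$. A hop from $y$ to $x$ contributes $t\sqrt{n_y(n_x+1)}\,d\tau$, and the diagonal factor is $\exp[-\int_0^\beta E(m(\tau))\,d\tau]$.

Put $\xi_x=\max(v_x-\eta,0)$, and let $\xi(\Lambda)$ be its sum over a set of sites $\Lambda$. An excited site has energy at least $(\nu-\eta)m_x^2-\xi_x$.

*Active cells.* Divide each time line into equal closed intervals, called cells, of length between $\Theta$ and $2\Theta$. Here $\Theta$ is a large constant. A cell is active if $m_x\ne0$ somewhere in it. The weight factorizes over connected components of active cells.

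Let $A$ be a set of cells with spatial projection $\pi A$, and put $p=\nu\Theta/4$. We claim that, for small $t$ and $T$,

$$\int_{\text{active set}=A}w\,e^{\|m(0)\|_1}\le(2e^{1-p})^{|A|}\,e^{\beta\xi(\pi A)}.\tag{S7}$$

Let $j$ be the number of hops, and let $\mathcal W=\int_0^\beta W\,d\tau$. An active cell either contains a hop or is excited throughout. Thus $|A|\le2j+\mathcal W/\Theta$, and similarly $\|m(0)\|_1\le2j+T\mathcal W$. It follows that

$$w\,e^{\|m(0)\|_1}\le e^{-p|A|-\|m(0)\|_1+\beta\xi(\pi A)}\,w',$$

where $w'$ has tunneling $t'=te^{2p+4}$ and diagonal energy $\nu W/2$.

Now drop periodicity and allow all hops between cells of $A$. In a time slice containing $k$ such cells, the total hopping rate is at most $Ct'(k+W)$. For small $t'$, the $W$ term is absorbed by the diagonal energy. By Gronwall's inequality, the total weight $w'$ starting from a given $m(0)$ is at most $e^{Ct'\Theta|A|}\le e^{|A|}$. Summing $e^{-\|m(0)\|_1}$ gives a factor below 2 per site. This proves Eq. (S7).

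*Clusters of two copies.* Take two independent trajectories in the same disorder. Either one may be confined to a box, with $m=0$ outside. In the union of their active cells, let $\mathcal C$ be the component containing the first cell at the origin. It is empty if that cell is inactive in both copies.

Erasing both trajectories on $\mathcal C$ leaves valid trajectories. Each cell of $\mathcal C$ is active in one copy or in both, so Eq. (S7) gives

$$\big\langle e^{|m_0(0)|};\ \mathcal C=A\big\rangle\le(6e^{1-p})^{|A|}\,e^{2\beta\xi(\pi A)}.$$

Call the disorder $R$-good if $\xi(\Lambda)\le\max(|\Lambda|,R)/(4\beta)$ for every connected set of sites $\Lambda\ni0$. At most $C^k$ connected sets of $k$ cells contain a given cell. For large $\Theta$ and $R$-good disorder, Markov's inequality therefore bounds the probability of $|\mathcal C|+|m_0(0)|\ge R$ by $Ce^{-R/2}$.

*Probability of good disorder.* A connected set of at most $k$ sites containing the origin is covered by a walk of $2k$ steps. Record the position of the walk every $l=\lceil\beta\rceil$ steps. This covers the set by at most $2k/l+1$ cubes of radius $l$, which can be chosen in at most $(2l+1)^{2dk/l}$ ways.

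We have $\mathbb E\,e^{\xi_x/2\Delta}\le1+e^{-\eta/\Delta}$, and $(2l+1)^de^{-\eta/\Delta}\le1$ by Eq. (3). The probability that some such cover has $\xi>k/(4\beta)$ is thus at most

$$\exp\Big[-\frac k{8\beta\Delta}+\frac{Ck\ln\beta}\beta+1\Big]\le e^{1-k/\beta}.$$

Summing over $k\ge R$ gives, for the joint law of disorder and trajectories,

$$\mathrm{Prob}\big(|\mathcal C|+|m_0(0)|\ge R\big)\le C\beta e^{-R/\beta}.\tag{S8}$$

The same holds at any other site. In particular, $\mathbb E\langle m_x^4\rangle\le\beta^C$.

*Exchanging the copies.* Let $f$ be $m_0$ or the indicator of $m_0=1$, evaluated at time zero. With primes denoting the second copy,

$$2\,\mathrm{Cov}(f,m_x)=\langle(f-f')(m_x-m_x')\rangle .$$

Exchanging the copies on $\mathcal C$ preserves their joint weight. It reverses the sign of this product unless $\mathcal C$ reaches $x$. Equation (S8) and the Cauchy–Schwarz inequality give

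$$\mathbb E\,|\mathrm{Cov}(f,m_x)|\le\beta^Ce^{-|x|/2\beta}.$$

Next let one copy live on a torus of side $L'\ge L$, and confine the other to the box of radius $\lfloor L/3\rfloor$ about the origin. For $|x|\le L/6$, exchange the copies on the clusters at $0$ and $x$ whenever these stay inside the box. By Eq. (S8), the averaged covariances in the torus and in the box differ by at most $\beta^Ce^{-cL/\beta}$.

The box does not depend on $L'$. Summing over $x$ gives

$$|\kappa_{L'}-\kappa_L|+|\kappa_{D,L'}-\kappa_{D,L}|\le\beta^CL^de^{-cL/\beta}.$$

Both sequences converge, and the stated error bound follows for $L\ge\beta^3$. ∎

## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] V. Gurarie, L. Pollet, N. V. Prokof'ev, B. V. Svistunov, and M. Troyer, Phys. Rev. B **80**, 214519 (2009).

[3] Y. Wang, W. Guo, and A. W. Sandvik, Phys. Rev. Lett. **114**, 105303 (2015).

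[4] P. Russ, M. Yan, N. Kowalski, L. Wadleigh, V. W. Scarola, and B. DeMarco, arXiv:2506.16466.

[5] V. W. Scarola, L. Pollet, J. Oitmaa, and M. Troyer, Phys. Rev. Lett. **102**, 135302 (2009); Y. Khorramzadeh, F. Lin, and V. W. Scarola, Phys. Rev. A **85**, 043610 (2012).

[6] K. V. Krutitsky, A. Pelster, and R. Graham, New J. Phys. **8**, 187 (2006).

[7] U. Bissbort, R. Thomale, and W. Hofstetter, Phys. Rev. A **81**, 063643 (2010).

[8] J. K. Freericks and H. Monien, Phys. Rev. B **53**, 2691 (1996).

[9] R. Fernández, J. Fröhlich, and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

[10] See, for example, A. Beckers *et al.*, "Generalized Boltzmann relations in semiconductors including band tails," J. Appl. Phys. **129**, 045701 (2021).

[11] H. Lacoin and P. Mörters, arXiv:1009.4862.

[12] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002).

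[13] D. A. Yarotsky, arXiv:math-ph/0411042.

[14] K. Symanzik, J. Math. Phys. **6**, 1155 (1965).

[15] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
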